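\documentclass[prl,reprint,nofootinbib,10pt,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ipr}{\mathrm{I}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\mm}{m_{\min}}

\begin{document}
\title{Multifractality of the $\beta$ ensemble at finite Dyson index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multifractal eigenstates were recently found in a disorder-free chain with square-root hopping, the $\beta\to\infty$ limit of the tridiagonal $\beta$ ensemble.
We determine, with proofs, the fractal dimensions of the disordered chain for every fixed $\beta>0$, every moment $q>0$ and all bulk energies.
Typical eigenstates are multifractal exactly when $\beta>2$.
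Disorder-averaged moments are multifractal for every $\beta$, and for $\beta>2+4/\sqrt3$ their exponents have a strictly parabolic branch which the clean chain lacks.
A spectral average within one sample reproduces all the disorder-averaged exponents if and only if $\beta\le10+4\sqrt6$.
In this range a sample of size $N$ contains states of peak intensity $N^{-1/3}$, far above that of a typical state.
\end{abstract}
\keywords{Multifractality, $\beta$ ensemble, power-law decay, freezing, spectrum of fractal dimensions}
\maketitle

Eigenstates that are neither localized nor ergodic are classified by the scaling of their moments with the system size $N$,
\begin{equation}
\ipr_q=\sum_{n=1}^N|\Psi(n)|^{2q}\sim N^{-\tau_q},\qquad \tau_q=(q-1)D_q .
\end{equation}
Multifractality, a nontrivial dependence of $D_q$ on $q$, is familiar at Anderson transitions~\cite{Evers} but harder to find throughout a phase. The Rosenzweig-Porter model has only a fractal phase~\cite{RP}. Multifractal phases have been reported with strongly correlated disorder~\cite{Duthie}, on weighted random graphs~\cite{Cugliandolo,Baron} and on chiral trees~\cite{Vanoni}. In the last two settings $\tau_q$ is piecewise linear and $D_1=1$, a behavior called semi-fractal in Ref.~\cite{Vanoni}.

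Das, Ghosh and Khaymovich~\cite{DGK} traced such behavior to a slow power-law decay, $|\Psi|\sim m^{-a}$ at distance $m$ from the maximum. They realized it with $a=1/4$ in a chain with hopping $\sqrt{n/2}$. That chain has no disorder: it is the $\beta\to\infty$ limit of the $\beta$ ensemble~\cite{DE}. Citing the exponent $a=\frac14+\frac1{2\beta}$, they expected multifractality to persist for $\beta>1$ at least until localization sets in, and left finite $\beta$ open.

Several related facts are known. On the half-line, a generic solution at fixed energy has intensity $n^{-1/2+1/\beta}$, one exceptional solution has intensity $n^{-1/2-1/\beta}$, and the spectrum is pure point for $\beta<2$~\cite{BFS,Breuer}. Ref.~\cite{Cugliandolo} remarks that power-law decay makes the $\beta$ ensemble multifractal for $\beta>2$, so this threshold has been anticipated. The fixed-energy recursion has been analyzed through its turning point~\cite{LP}. In critically disordered Schr\"odinger chains, eigenvectors are known to be exponentials of Brownian motion~\cite{RV,Nakano}. To our knowledge, however, the fractal dimensions of the finite-$\beta$ eigenstates have not been derived. This requires conditioning on the energy being an eigenvalue, and controlling the rare states that dominate averages.

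In this Letter we obtain three sets of exponents for every fixed $\beta>0$: those of a typical eigenstate, of the disorder average, and of the spectral average in a single sample. All three reduce to the result of Ref.~\cite{DGK} as $\beta\to\infty$. The proofs are in the appendices.

The Hamiltonian is real, symmetric and tridiagonal, with independent entries
\begin{equation}\label{eq:H}
H_{n,n}=v_n\sim\mathcal N\!\left(0,\tfrac1\beta\right),\quad
H_{n,n+1}=b_n\sim\frac{\chi_{\beta n}}{\sqrt{2\beta}} .
\end{equation}
Its eigenvalues $x_k$ fill $[-\sqrt{2N},\sqrt{2N}]$. We average over the normalized eigenstates $\Psi_k$ at energy $x$ in the usual way,
\begin{equation}\label{eq:palm}
\av F=\frac1{\rho(x)}\,\E\sum_k\delta(x-x_k)F(\Psi_k),
\end{equation}
where $\E$ is the disorder average and $\rho(x)=\E\sum_k\delta(x-x_k)$. We take $|x|\le(1-c)\sqrt{2N}$ with fixed $c>0$, and $1+|x|=N^{\epsilon+o(1)}$ with $0\le\epsilon\le\frac12$. The turning point and the width of the Airy layer around it are
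\begin{equation}
n_0=\frac{x^2}2,\qquad m_*=(1+n_0)^{1/3}=N^{1-\kappa+o(1)},
\end{equation}
where $\kappa=1-2\epsilon/3$. For $0<q\le1$, all three notions of scaling give $\tau_q=q-1$. For $q>1$, all three take the form
\begin{equation}\label{eq:tau}
\tau_q=q-1-\kappa\,[\,q-1-\Omega_q\,]_+ ,
\end{equation}
with $[z]_+=\max(z,0)$. They differ in $\Omega_q$.

Our first result concerns typical states. With probability tending to one under the average~\eqref{eq:palm}, the intensity at distance $m=n-n_0\ge m_*$ has the envelope $N^{-1}(m/N)^{-2a}$, up to a factor $N^{o(1)}$. Moreover $\ipr_q=N^{-\tau_q+o(1)}$, where
\begin{equation}\label{eq:typ}
a=\frac14-\frac1{2\beta},\qquad
\Omega_q^{\rm typ}=q\left(\frac12+\frac1\beta\right).
\end{equation}
Thus a typical eigenstate follows the generic solution of Ref.~\cite{BFS}, and the exponent $\frac14+\frac1{2\beta}$ does not describe it. For $\beta\le2$ we have $D_q=1$ for all $q>0$, although the half-line operator is localized for $\beta<2$. For $\beta>2$ we have $D_q=1$ up to $q_*=2\beta/(\beta-2)$, and beyond it
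\begin{equation}\label{eq:Dtyp}
D_q=1-\frac{\kappa}{q_*}\,\frac{q-q_*}{q-1},\qquad D_\infty=1-\frac\kappa{q_*}.
\end{equation}
For $D_\infty<\alpha<1$, the number of sites with $|\Psi|^2\ge N^{-\alpha}$ is $N^{f(\alpha)+o(1)}$, with the spectrum of fractal dimensions
\begin{equation}\label{eq:sfd}
f(\alpha)=1-q_*(1-\alpha).
\end{equation}
At $\beta=\infty$ these formulas give $q_*=2$, $D_\infty=\frac12+\frac\epsilon3$ and $f=2\alpha-1$, as in Ref.~\cite{DGK}.

Our second result concerns the disorder average. Define
\begin{equation}
\omega(s)=\frac s2-\frac{s(s-1)}\beta,\qquad q_f=\max\left\{1,\frac{\beta+2}4\right\}.
\end{equation}
Then $\av{\ipr_q}=N^{-\tau_q+o(1)}$ with
\begin{equation}\label{eq:mean}
\Omega_q^{\rm av}=\omega(\min\{q,q_f\}).
\end{equation}
The averaged moments are therefore multifractal for every $\beta>0$. For example, at $\epsilon=\frac12$ we get $\tau_q=\min\{q-1,q/3\}$ for $\beta=1,2$ and $\tau_q=\min\{q-1,q/3+1/24\}$ for $\beta=4$. These are the exponents of the three Wigner-Dyson ensembles in their Krylov basis. When $\beta>2+4/\sqrt3$, there is an interval of $q$ ending at $q_f$ on which
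\begin{equation}\label{eq:parabola}
\tau_q=q-1-\kappa\left[\frac{q-2}2+\frac{q(q-1)}\beta\right].
\end{equation}
Here $\tau_q$ is strictly concave, so each moment is governed by a different intensity exponent $\alpha=d\tau_q/dq$. A single power-law profile cannot produce this.

Our third result shows how much of Eq.~\eqref{eq:mean} is visible without averaging over disorder. Fix a window $\cJ=[c_1\sqrt{2N},c_2\sqrt{2N}]$ with $0<c_1<c_2<1$, so that $\kappa=2/3$. With probability tending to one, the mean of $\ipr_q$ over the eigenstates of one sample with $x_k\in\cJ$ is $N^{-\tau_q+o(1)}$. For $\beta\le\beta_c=10+4\sqrt6\simeq19.8$ it has $\Omega_q=\Omega_q^{\rm av}$ for all $q>1$. For $\beta>\beta_c$ it has
\begin{equation}\label{eq:sample}
\Omega_q=\begin{cases}\omega(q),&q\le q_c,\\ \omega(q_c)+(q-q_c)\,\omega'(q_c),&q>q_c,\end{cases}
\end{equation}
where $q_c=\sqrt{3\beta/2}<q_f$. In particular, the parabolic branch is present in a single Hamiltonian. The largest intensity among all sites and all states in the window is $N^{-\alpha_{\min}+o(1)}$, with
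\begin{equation}\label{eq:amin}
\alpha_{\min}=\begin{cases}\frac13,&\beta\le\beta_c,\\[2pt]
\frac23\left(1+\frac1\beta-\sqrt{\frac6\beta}\,\right),&\beta>\beta_c .\end{cases}
\end{equation}
For comparison, a typical state in this window has $D_\infty\ge2/3$.

The following picture guides the proofs. Let $S(m)$ be the weight that a fixed-energy solution carries at distances of order $m$. Then $\ln S$ behaves as a random walk in the time $\ln m$, with drift $\omega'(0)=\frac12+\frac1\beta$. This drift gives Eq.~\eqref{eq:typ}. The walk follows the atypical drift $\omega'(s)$ from $m_*$ to $N$ with probability $R^{-s^2/\beta}$, where $R=N/m_*$. The $q$th moment selects $s=q$ until the drift vanishes. At that point the Airy layer already holds a weight $N^{-o(1)}$, and normalization prevents further gain. Finally, the window $\cJ$ holds about $N=R^{3/2}$ states, so only $s^2/\beta\le3/2$ occurs in one sample. Analogous saturation and freezing effects occur for logarithmically correlated potentials~\cite{Castillo,Fyodorov}.

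To summarize, the multifractality found in Ref.~\cite{DGK} is stable against the uncorrelated disorder of the $\beta$ ensemble. For typical states it survives exactly when $\beta>2$. The disorder also creates a hierarchy of rare states, which makes the averaged moments multifractal at every $\beta$ and can be observed in a single sample. Our results fix the exponents but not subpolynomial factors. We have not treated the spectral edges, negative $q$, or other disorder distributions.

\clearpage
\appendix
\renewcommand\theequation{\Roman{equation}}
\setcounter{equation}{0}
\onecolumngrid

\section{Conventions and published inputs}

The index $\beta$ is fixed. We take $x\ge0$, since the law of $H$ is symmetric under $v_n\to-v_n$, which maps $x\to-x$ and $\Psi(n)\to(-1)^n\Psi(n)$. Fix a small $\eta>0$, to be sent to zero at the end. We write $A\lesssim B$ if $A\le N^{C\eta}B$ for large $N$, with $C$ independent of $N$, $x$ and $\eta$. We write $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. All estimates are uniform in $x$. Those involving Eq.~\eqref{eq:palm} hold for almost every $x$, and hence for any broadening of the delta function.

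Let $H^{(K)}$ be the matrix~\eqref{eq:H} on the first $K\le2N$ sites, and let $\cF_K$ be the $\sigma$-field it generates. We use two published facts about the ensemble.

(a) The end-site intensities $\Psi_k(K)^2$ of $H^{(K)}$ are independent of its eigenvalues, and each has the law $\mathrm{Beta}(\beta/2,(K-1)\beta/2)$~\cite{DE}. Thus $\av{K\Psi(K)^2}=1$, and $\av{(K\Psi(K)^2)^{-r}}$ stays bounded as $K\to\infty$ for $0\le r<\beta/2$.

(b) For all $c,\eta>0$, except with negligible probability, every ordered eigenvalue $x_k$ of $H^{(N)}$ with $cN\le k\le(1-c)N$ lies within $N^{\eta-1/2}$ of the corresponding semicircle quantile~\cite{BEY}. This fact is used only for the third result.

\section{Moments of the Pr\"ufer amplitude}

We use Pr\"ufer variables and summation by parts, as in Refs.~\cite{KLS,Breuer,LP}. Let $\phi(0)=0$, $\phi(1)=1$ and
\[
\pi_n=(x-v_n)\phi(n)-b_{n-1}\phi(n-1),\qquad \phi(n+1)=\pi_n/b_n .
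\]
The pair $(\pi_n,\phi(n))$ is $\cF_n$-measurable. The energy $x$ is an eigenvalue of $H^{(K)}$ exactly when $\pi_K=0$, and then $\Psi\propto\phi$. For $m=m_n=n-n_0\ge\mm=N^\eta m_*$, put $y_n=\sqrt{m/2}$, $\cos\theta_n=x/\sqrt{2n}$, $\sin\theta_n=\sqrt{m/n}$, and
\begin{equation}
Z_n=|Z_n|e^{i\varphi_n}=\frac{\pi_n-x\phi(n)/2}{\sqrt{y_n}}+i\sqrt{y_n}\,\phi(n),\qquad
S_n=\sqrt{m}\,|Z_n|^2,\qquad W_n=\sum_{j\le n}\phi(j)^2,\qquad Y_n=\frac{W_n}{S_n}.
\end{equation}
The step $n\to n+1$ consists of four area-preserving maps. The first is the rescaling $(\pi,\phi)\to(e^{-\zeta}\pi,e^\zeta\phi)$ with $e^\zeta=b_n\sqrt{2/n}$. It is followed by the clean step, the on-site term, and the replacement $y_n\to y_{n+1}$. With $\theta=\theta_n$, $\xi=b_n-n/(2b_n)$, $v=v_{n+1}$ and $u=\frac14\ln(1+1/m)$, they act as
\begin{gather*}
Z\mapsto\left(\sqrt{1+\frac{\xi^2}{2n}}+\frac{i\xi\cos\theta}{\sqrt{2m}}\right)Z-\frac{i\xi e^{-i\theta}}{\sqrt{2m}}\overline Z,\qquad Z\mapsto e^{i\theta}Z,\\
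Z\mapsto Z+\frac{iv}{\sqrt{2m}}(Z-\overline Z),\qquad Z\mapsto Z\cosh u-\overline Z\sinh u .
\end{gather*}
Hence $Z_{n+1}=e^{i\theta}(AZ_n+B\overline Z_n)$, where $|A|^2-|B|^2=1$, the pair $(A,B)$ is independent of $\cF_n$, and
\begin{equation}\label{AB}
A=1+\frac{i(\xi\cos\theta+v)}{\sqrt{2m}}+O(m^{-1}),\qquad
B=-\frac{ie^{-i\theta}(\xi+ve^{-i\theta})}{\sqrt{2m}}+O(m^{-1}).
\end{equation}
The errors hold in every fixed $L^p$, since $\xi$ has bounded moments of any fixed order for large $n$. The $\chi$ law gives
\[
\E\xi=-\frac{\E b_n}{\beta n-1}=-\frac{\sin\theta}{\beta\sqrt{2m}}+O(n^{-3/2}),\qquad \E\xi^2=\frac n{\beta n-2}.
\]
So $\E(A-1)$ and $\E B$ are $O(1/m)$. Up to errors $O(m^{-3/2})$,
\[
\E|B|^2=\frac1{\beta m},\qquad \E B^2=-\frac{e^{-2i\theta}(1+e^{-2i\theta})}{2\beta m},\qquad \E\overline AB=\frac{P(\theta)}m ,
\]
where $P$ is a trigonometric polynomial depending only on $\beta$. Now $|Z_{n+1}/Z_n|^2=1+2|B|^2+2\,\mathrm{Re}(\overline ABe^{-2i\varphi_n})$. Expanding to second order, for any real $s$,
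\begin{equation}\label{onestep}
\E\left[|Z_{n+1}/Z_n|^{2s}\,\big|\,\cF_n\right]=1+\frac{s(s+1)}{\beta m}+\mathrm{Re}\sum_{k=2,4}c_{k,n}e^{-ik\varphi_n}+O(m^{-3/2}),
\end{equation}
with $c_{2,n}=2sP(\theta)/m$ and $c_{4,n}=-s(s-1)e^{-2i\theta}(1+e^{-2i\theta})/(2\beta m)$.

To remove the oscillating terms, set
\[
h_{k,n}=\frac{c_{k,n}}{1-e^{-ik\theta_n}},\qquad V_n=|Z_n|^{2s}\Big(1+\mathrm{Re}\sum_{k=2,4}h_{k,n}e^{-ik\varphi_n}\Big).
\]
The factor $1+e^{-2i\theta}$ in $c_{4,n}$ cancels the resonance at the band center $\theta=\pi/2$. Using $\partial_n\theta=\sin\theta\cos\theta/(2m)$, we get
\[
|h_{k,n}|\le\frac C{m\sin\theta}=\frac{C\sqrt n}{m^{3/2}}\le CN^{-\eta},\qquad |h_{k,n+1}-h_{k,n}|\le\frac{C\sqrt n}{m^{5/2}} .
\]
By Eq.~\eqref{AB}, $\E[|Z_{n+1}/Z_n|^{2s}e^{-ik\varphi_{n+1}}|\cF_n]=e^{-ik(\varphi_n+\theta_n)}(1+O(1/m))$. Since $c_{k,n}+h_{k,n}e^{-ik\theta_n}=h_{k,n}$,
\[
\E[V_{n+1}|\cF_n]=V_n\left[1+\frac{s(s+1)}{\beta m}+O\big(m^{-3/2}+\sqrt n\,m^{-5/2}\big)\right].
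\]
The errors sum to $O(N^{-\eta/2})$ over $m\ge\mm$. We iterate and replace $s$ by $-s$. For all $n\le n'$, every real $s$ and any nonzero initial value $Z_n$, this gives
\begin{equation}\label{moment}
\E\left[(S_n/S_{n'})^s\,\big|\,\cF_n\right]=(1+o(1))\,(m_n/m_{n'})^{\omega(s)} .
\end{equation}

We also need two energies $x<\tilde x=x+d$ in $\cJ$. A tilde marks quantities at $\tilde x$, so that $\tilde m<m$. If $\tilde m_n\ge\max\{\tilde m_{\min},N^\eta d^{-2}\}$, then
\begin{equation}\label{moment2}
\E\left[\Big(\frac{S_n\tilde S_n}{S_{n'}\tilde S_{n'}}\Big)^s\,\Big|\,\cF_n\right]=(1+o(1))\Big(\frac{m_n\tilde m_n}{m_{n'}\tilde m_{n'}}\Big)^{\omega(s)} .
\end{equation}
Indeed, the joint version of Eq.~\eqref{onestep} contains the terms for each energy and two cross terms. These are trigonometric polynomials in $\theta,\tilde\theta$ multiplied by $(m\tilde m)^{-1/2}e^{-2i(\varphi\pm\tilde\varphi)}$. We add correctors for them with denominators $1-e^{-2i(\theta\pm\tilde\theta)}$. From $d/\sqrt{2n}=\cos\tilde\theta-\cos\theta\le(\theta-\tilde\theta)\sin\theta$ and direct differentiation,
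\[
\sin(\theta\pm\tilde\theta)\ge\frac{c\,d}{\sqrt m},\qquad |\partial_n(\theta\pm\tilde\theta)|=\frac{\sin(\theta\pm\tilde\theta)}{2\sqrt{m\tilde m}} .
\]
The new correctors are thus $O(d^{-1}\tilde m^{-1/2})$, and their increments are $O(d^{-1}\tilde m^{-3/2})$. The error per step is $O(\tilde m^{-3/2}+\sqrt n\,\tilde m^{-5/2}+d^{-1}\tilde m^{-3/2})$, which again sums to $O(N^{-\eta/2})$.

\section{Eigenstate components beyond the turning point}

A \emph{block} is an interval $\cB=(L,K]$ with $m_L\ge\mm$ and $m_L/3\le K-L\le m_L$. Let $T_{n'n}$ be the real-linear map $Z_n\mapsto Z_{n'}$. We call the block \emph{regular}, and denote this event by $\cG_\cB$, if for $L\le n\le n'\le K$
\begin{equation}\label{regular}
\|T_{n'n}\|\le N^\eta,\qquad\text{and}\qquad \|T_{n'n}-e^{i(n'-n)\theta_n}\|\le\tfrac1{100}\quad\text{when } n'-n\le r_n=\lceil4/\sin\theta_n\rceil .
\end{equation}
We shall also require, for all intervals $I\subset[1,N]$,
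\begin{equation}\label{sums}
\Big|\sum_{n\in I}v_n\Big|+\Big|\sum_{n\in I}(b_n-\E b_n)\Big|\le N^\eta\sqrt{|I|}.
\end{equation}
These bounds fail with negligible probability, even when their right-hand sides are halved. The first follows from high moments in Eq.~\eqref{moment}, and Eq.~\eqref{sums} follows from moment bounds for independent sums. For the second bound in Eq.~\eqref{regular}, each of the $r_n$ steps differs from $e^{i\theta_n}$ by a matrix of $L^p$ norm $O(m^{-1/2})$ and mean $O(1/m)$. Burkholder's inequality and Eq.~\eqref{moment} bound the total deviation in $L^p$ by $C_p\sqrt{r_n/m}=O(N^{-\eta/2})$.

Adding $t$ to the on-site energies multiplies each step by $1+O(t/\sqrt m)$. On a regular block, expanding the product shows that the transfer matrices change by at most
\begin{equation}\label{dyson}
\|\Delta T\|\le N^\eta\left[\exp\big(CN^\eta|t|\sqrt{m_L}\big)-1\right].
\end{equation}
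In particular, if the halved bounds hold, then Eqs.~\eqref{regular} and~\eqref{sums} hold after any such shift with $|t|\le N^{-2}$.

On a regular block, every solution satisfies
\begin{equation}\label{block}
|Z_n|\approx|Z_L|,\qquad \max_\cB\phi^2\lesssim S_L/m_L,\qquad \|\phi\|^2_\cB\approx S_L .
\end{equation}
The first two statements and the upper bound in the third follow from $\det T=1$ and $\phi=\mathrm{Im}Z/\sqrt y$. For the lower bound, note that
\[
\sum_{k<r_n}\sin^2(\varphi_n+k\theta_n)\ge\frac{r_n}2-\frac1{2\sin\theta_n}\ge\frac{3r_n}8 .
\]
Equation~\eqref{regular} then gives $\sum_{k<r_n}(\mathrm{Im}Z_{n+k})^2\ge r_n|Z_n|^2/3$, and we sum over consecutive runs of length $r_n$. The same lower bound holds on the middle half of the block. It follows that $\gtrsim m_L$ sites of the block have $\phi^2\approx S_L/m_L$.

Solutions can also be cut off cheaply. Let $\chi$ vary only inside the block, with first and second differences $O(m_L^{-1})$ and $O(m_L^{-2})$. The recursion gives
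\[
(H-x)(\chi\phi)(n)=(\chi_{n+1}-\chi_{n-1})\sqrt{y_n}\,\mathrm{Re}Z_n+\left[\tfrac x2(\chi_{n+1}-2\chi_n+\chi_{n-1})+v_n(\chi_n-\chi_{n-1})\right]\phi(n).
\]
Since $x\le Cm_L^{3/2}$,
\begin{equation}\label{cutoff}
|(H-x)(\chi\phi)(n)|\le Cm_L^{-3/4}(1+|v_n|)|Z_n| .
\end{equation}

Finally, divide $(L_0,N]$ into $O(\ln N)$ blocks, where $\mm\le m_{L_0}\le2\mm$. We do so by reducing $m$ by the factor $2/3$, up to rounding, at each step from $N$ downwards. The left ends form the \emph{grid} $L_0<L_1<\dots<M$, and $m_M$ is of order $N$. Let $\cG$ be the event that all these blocks are regular. Let $\cG'\in\cF_M$ be the same event with the last block $(M,N]$ omitted.

\section{Eigenstate components up to the turning point}

On $\cG$ and under Eq.~\eqref{sums}, we claim that
\begin{equation}\label{inner}
\max_{n\le L_1}\phi(n)^2\lesssim W/m_*,\qquad W=W_{L_1}.
\end{equation}
On the first block this follows from Eq.~\eqref{block}. It is trivial if $n_0\le N^{3\eta}$. Otherwise we use a quadratic-form bound of the type introduced in Ref.~\cite{RRV}. Let $g=\chi\phi$, where $\chi=1$ up to $L_0$ and decreases linearly to zero at $L_1$. Then
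\[
(g,(x-H)g)=\sum_nb_n(\chi_{n+1}-\chi_n)^2\phi(n)\phi(n+1)\le Cn_0^{-1/6}W .
\]
Put $h=|g|$. Since $b_n>0$ and $\E b_n\le\sqrt{L_1/2}$ on the support of $g$,
\[
(g,Hg)\le\sqrt{L_1/2}\,\big(2\|h\|^2-\|\nabla h\|^2\big)+\sum_nv_nh_n^2+2\sum_n(b_n-\E b_n)h_nh_{n+1}.
\]
Sum the last two terms by parts on intervals of length $\lceil m_*\rceil$. By Eq.~\eqref{sums}, they are $\lesssim n_0^{-1/6}\|h\|^2+n_0^{1/6}\|h\|\|\nabla h\|$. Also $\sqrt{2L_1}-x\lesssim n_0^{-1/6}$. Together these give
\[
\sqrt{n_0}\,\|\nabla h\|^2\lesssim n_0^{-1/6}W+n_0^{1/6}\sqrt W\,\|\nabla h\| .
\]
Hence $\|\nabla h\|^2\lesssim W/m_*^2$, and $\max h^2\le2\|h\|\|\nabla h\|$ proves Eq.~\eqref{inner}.

Write $\mu_L=W_L/W_N$ for the weight of an eigenstate on $[1,L]$. Equations~\eqref{block} and~\eqref{inner} bound its moments in terms of grid quantities:
\begin{equation}\label{IPR}
\ipr_q\gtrsim\max_Lm_L^{1-q}(S_L/W_N)^q\quad(q>0),\qquad
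\ipr_q\lesssim\sum_{L\ge L_1}m_L^{1-q}\mu_L^q\quad(q\ge1).
\end{equation}
The lower bound needs only $\cG$. On $\cG$ we also have $W_N\approx W_M\approx W_{L_0}+\sum_LS_L$, and $S_L\lesssim W_L$ for $L\ge L_1$.

\section{From fixed energy to eigenstates}

Consider $H^{(K)}$ and a block $\cB=(L,K]$ at its end. For now, $\rho$ and $\av\cdot$ refer to this matrix, and $w_\cB=\|\Psi\|_\cB^2$. We apply spectral averaging~\cite{Simon} to the mean $t$ of the $v_n$ over $\cB$. This variable has a centered Gaussian density $p(t)$ of variance $1/[\beta(K-L)]$. It is independent of the differences $v_n-t$, $n\in\cB$, and of all other entries. Since $\partial_tx_k=w_\cB>0$, changing variables from $t$ to $x_k$ gives, for any $F\ge0$,
\begin{equation}\label{KR}
\rho\,\av{w_\cB F}=\E\sum_jp(t_j)\,F\big|_{t=t_j}.
\end{equation}
Here the \emph{roots} $t_j$ are the values of $t$ at which $x$ is an eigenvalue. There are at most $K$ of them. The same identity holds with the whole chain in place of $\cB$, and then $w_\cB=1$.

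Irregular roots can be discarded. If Eq.~\eqref{regular} or~\eqref{sums} fails at $t_j$, then the halved bounds fail for all $|t-t_j|\le N^{-2}$. This interval has $p$-measure at least $cN^{-2}p(t_j)$. The mean of $\sum_jp(t_j)$ over irregular roots is therefore at most $CN^3$ times a negligible probability. For the whole chain, this shows that violations of Eqs.~\eqref{regular} and~\eqref{sums} have negligible weight under $\rho\av\cdot$. For the block, it shows that roots violating $\cG_\cB$ are negligible even conditionally on $\cF_L$, because $\cG_\cB$ is independent of $\cF_L$.

We next prove
\begin{equation}\label{roots}
\E\Big[\sum_jp(t_j)\one_{\cG_\cB}(t_j)\,\Big|\,\cF_L\Big]\approx\sqrt{m_L}.
\end{equation}
Let $H^\sharp$ be the restriction of $H$ to $\cB$, with $b_L^2\phi(L)/\pi_L$ added to its first diagonal entry. Then $t_j=t+x-e_j$, where the $e_j$ are the eigenvalues of $H^\sharp$. The solutions at the roots are its eigenvectors, so they are mutually orthogonal on $\cB$. By Eqs.~\eqref{dyson} and~\eqref{block}, the solutions at two regular roots closer than $N^{-C\eta}m_L^{-1/2}$ would be nearly parallel. Regular roots are thus separated by at least this distance, which proves the upper bound.

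For the lower bound, let $\phi_1,\phi_2$ be the solutions with $Z_L=1$ and $Z_L=i$. Let $\chi$ equal one on the middle half of the block and vanish near its ends. Equations~\eqref{cutoff} and~\eqref{moment} give $\E\sum_i\|(H^\sharp-x)\chi\phi_i\|^2\le Cm_L^{-1/2}$. Since $\phi_1(n)^2+\phi_2(n)^2\ge y_n^{-1}\|T_{nL}\|^{-2}$, convexity of $z\mapsto1/z$ and Eq.~\eqref{moment} give $\E(\sum_i\|\chi\phi_i\|^2)^{-1}\le Cm_L^{-1/2}$. By Markov's inequality, with conditional probability at least $1/2$, some $e_j$ lies within $Cm_L^{-1/2}$ of $x$ and also $|t|\le Cm_L^{-1/2}$. The corresponding root has $p(t_j)\ge c\sqrt{m_L}$. Removing the irregular roots proves Eq.~\eqref{roots}.

For an eigenstate $\pi_K=0$, so $K\phi(K)^2=\sqrt2\,S_K$. Thus $w_\cB\approx K\Psi(K)^2$ on $\cG_\cB$. Equations~\eqref{KR} and~\eqref{roots} with $F=\one_{\cG_\cB}$, together with fact (a), give $\rho\approx\sqrt{m_L}$. Consequently, for every $\cF_L$-measurable $F\ge0$,
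\begin{equation}\label{glue}
\av{w_\cB\one_{\cG_\cB}F}\approx\E F .
\end{equation}
This has two consequences. First, $Y_L\lesssim1/w_\cB$ on $\cG_\cB$. Taking $F=Y_L^s$ with $s\ge1$ gives $\E Y_L^s\lesssim\av{(K\Psi(K)^2)^{1-s}}$. We may choose a suitable $K\le2N$ for each grid point $L$. Fact (a), and Jensen's inequality for $s<1$, then yield
\begin{equation}\label{Y}
\E Y_L^s\lesssim1,\qquad 0\le s<1+\beta/2 .
\end{equation}
This bound includes states trapped deep in the classically forbidden region. Second, take $K=N$ and $L=M$. On $\cG$ we have $w_\cB\approx1/Y_M$. For every $\cF_M$-measurable $F\ge0$,
\begin{equation}\label{master}
\av{F\one_\cG}\approx\E\left[Y_MF\one_{\cG'}\right].
\end{equation}

\section{Fractal dimensions of typical eigenstates}

Set $\gamma=\eta^{1/3}$ and $R=N/m_*$. For real $s$, define
\[
U_s=(S_{L_0}/S_M)^s\,(m_M/m_{L_0})^{\omega(s)} .
\]
By Eq.~\eqref{moment}, $\E[U_s|\cF_{L_0}]=1+o(1)$. Let $\cE_s\in\cF_M$ be the event that $\cG'$ holds, that $Y_{L_0}\le N^\gamma$, and that at every grid point
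\[
\left|\ln(S_L/S_{L_0})-\omega'(s)\ln(m_L/m_{L_0})\right|\le\gamma\ln N .
\]
For small $\eta$ we have
\begin{equation}\label{tilt}
\E[U_s\one_{\cE_s^c}]\le N^{-c\gamma^2}.
\end{equation}
To see this, apply Eq.~\eqref{moment} on either side of $L$:
\[
\E[U_s(S_L/S_{L_0})^u]=(1+o(1))(m_L/m_{L_0})^{u\omega'(s)+u^2/\beta}.
\]
Markov's inequality with $u=\pm\beta\gamma/2$ bounds the contribution of each grid point by $CN^{-\beta\gamma^2/4}$. The condition on $Y_{L_0}$ is handled by Eq.~\eqref{Y}, and $\cG'$ by the Cauchy-Schwarz inequality.

Now take $s=0$, so that $U_0=1$. Equation~\eqref{master} and H\"older's inequality, with a fixed moment larger than one from Eq.~\eqref{Y}, give $\av{\one_{\cE_0^c}}\le N^{C\eta-c'\gamma^2}\to0$. From here on, $\lesssim$ and $\approx$ allow factors $N^{C\gamma}$. On $\cE_0\cap\cG$, for all grid points $L\ge L_1$,
\[
\mu_L\approx S_L/W_N\approx(m_L/N)^{1/2+1/\beta}.
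\]
By Eq.~\eqref{block}, the largest intensity in the block starting at $L$, and the intensity on $\gtrsim m_L$ of its sites, are $\approx N^{-1}(m_L/N)^{-1/2+1/\beta}$. By Eq.~\eqref{inner}, no intensity at $n\le L_1$ exceeds this value at $m_L\approx m_*$, up to the allowed factor.

For $q\ge1$, the two bounds in Eq.~\eqref{IPR} agree, and a power of $m_L$ is largest at an end of the grid. Therefore
\[
\ipr_q\approx N^{1-q}\max\left\{1,R^{\,q-1-q(1/2+1/\beta)}\right\}.
\]
Letting $\eta\to0$ proves Eqs.~\eqref{eq:typ} and~\eqref{eq:Dtyp}. For $\beta>2$, intensities above $N^{-\alpha}$ occur in the blocks with $m_L$ up to $N^{1-q_*(1-\alpha)}$. The sites $n\le L_1$ add at most $\mu_{L_1}N^\alpha\approx N^{1-\kappa+\alpha-D_\infty}\le N^{f(\alpha)}$. This proves Eq.~\eqref{eq:sfd}.

For $0<q<1$, every normalized state has $\ipr_q\le N^{1-q}$. The last block gives the matching lower bound for typical states. The same exponent follows for the disorder average. It also follows for the single-sample average, since by Markov's inequality only $o(N)$ states in $\cJ$ are atypical, with probability tending to one.

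\section{Disorder-averaged fractal dimensions}

Let $q>1$. For $1\le s<1+\beta/2$ and a grid point $L$, we combine Eq.~\eqref{master} with $W_M\gtrsim S_M$. Equations~\eqref{moment} and~\eqref{Y} then give
\begin{equation}\label{mu}
\av{\mu_L^s}\lesssim\E\left[\frac{W_L^sW_M^{1-s}}{S_M}\one_{\cG'}\right]\lesssim\E\left[Y_L^s\Big(\frac{S_L}{S_M}\Big)^s\right]\lesssim\Big(\frac{m_L}N\Big)^{\omega(s)} .
\end{equation}
Choose $s=\min\{q,q_f\}$, which is below $1+\beta/2$. Since $\mu_L^q\le\mu_L^s$, Eq.~\eqref{IPR} yields
\[
\av{\ipr_q}\lesssim\max\left\{N^{1-q},\;m_*^{1-q}R^{-\omega(s)}\right\}.
\]

The first term is a lower bound for every normalized state. For the second, put $\sigma=\omega'(s)$ and note that $\omega(s)-s\sigma=s^2/\beta$. On $\cE_s$,
\begin{equation}\label{onEs}
S_M\approx S_{L_0}R^\sigma,\qquad W_M\approx S_{L_0}R^{[\sigma]_+},\qquad U_s\approx R^{s^2/\beta}.
\end{equation}
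By Eq.~\eqref{tilt}, the event $\cE_s$ thus has probability $\approx R^{-s^2/\beta}$. Equations~\eqref{IPR} and~\eqref{master} give
\[
\av{\ipr_q}\gtrsim m_*^{1-q}\,\E\left[Y_M(S_{L_0}/W_M)^q\one_{\cE_s}\right]\approx m_*^{1-q}R^{-\omega(s)-(q-1)[\sigma]_++(s-1)\sigma}.
\]
Our choice of $s$ falls into one of three cases: $s=q$ and $\sigma\ge0$; or $\sigma=0$; or $s=1$ and $\sigma\le0$. In each case the last two terms of the exponent sum to zero. This proves Eq.~\eqref{eq:mean}. The branch~\eqref{eq:parabola} is present when $q_f-1>\omega(q_f)$, that is, when $3\beta^2-12\beta-4>0$.

\section{Fractal dimensions in a single sample}

Here $q>1$, $m_*\approx N^{1/3}$ and $R\approx N^{2/3}$. All bounds on sums over eigenstates hold with probability tending to one. Write $\Sigma_q=\sum_{x_k\in\cJ}\ipr_q(\Psi_k)$. By fact (b), the window contains of order $N$ states, so $\Sigma_q\gtrsim N^{2-q}$. Let $\cJ'$ be the middle half of $\cJ$.

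\emph{Upper bound.} Markov's inequality gives $\Sigma_q\lesssim N^{1-\tau_q}$ with the disorder-averaged exponent. This suffices unless $\beta>\beta_c$ and $q>q_c$. Note that, for $\beta\ge2$, the condition $\beta>\beta_c$ is equivalent to $q_c<q_f$. In this case, group the terms of Eq.~\eqref{IPR} by the position of $L$ in the grid, counted from the top. Within each group the $m_L$ are comparable to a common value $m$. Equation~\eqref{mu} gives
\[
\sum_k\mu_L^q\le\Big(\sum_k\mu_L^{q_c}\Big)^{q/q_c}\lesssim\left[N(m/N)^{\omega(q_c)}\right]^{q/q_c}.
\]
Since $\omega(q_c)\le q_c/2\le q_c-1$, the product with $m^{1-q}$ is largest at $m\approx m_*$. Using $N\approx R^{q_c^2/\beta}$, we obtain $\Sigma_q\lesssim m_*^{1-q}R^{-q\omega'(q_c)}$. This is the bound asserted in Eq.~\eqref{eq:sample}.

\emph{Lower bound for $\beta\ge2$.} Fix $0<s<\min\{q,q_f,\sqrt{3\beta/2}\}$, so that $0<\sigma=\omega'(s)\le1$. Following the truncated second-moment method of Ref.~\cite{Berestycki}, consider
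\[
X=\frac1{|\cJ'|}\int_{\cJ'}U_s(x)\one_{\cE_s(x)}\,dx .
\]
By Eq.~\eqref{tilt}, $\E X\to1$. To bound $\E X^2$, take two energies $x<\tilde x=x+d$. Let $L_d$ be the first grid point of $\tilde x$ with $\tilde m\ge N^\eta d^{-2}$, or $\tilde M$ if there is none. On $\cE_s(\tilde x)$, the factor of $U_s(\tilde x)$ accumulated up to $L_d$ is
\[
\lesssim\min\{R,\,1+d^{-2}N^{-1/3}\}^{s^2/\beta}.
\]
It equals one when $d\ge1$. The remaining factor times $U_s(x)$ has mean $1+o(1)$. This follows by applying Eq.~\eqref{moment2} where the two ranges of sites overlap, and Eq.~\eqref{moment} elsewhere. Pairs with $d\ge1$ thus contribute at most $1+o(1)$ to $\E X^2$. The other pairs contribute
\[
\lesssim N^{-1/2}\int_0^1\min\{R,\,1+z^{-2}N^{-1/3}\}^{s^2/\beta}\,dz\lesssim N^{-1/2}+N^{-1+2s^2/(3\beta)},
\]
which tends to zero for small $\eta$. Hence $X\to1$ in probability. By Fubini's theorem, the energies at which $\cG$ fails have negligible measure. By Eq.~\eqref{onEs}, the set $\mathcal A$ of energies $x\in\cJ'$ at which $\cE_s\cap\cG$ holds has $|\mathcal A|\gtrsim\sqrt N\,R^{-s^2/\beta}$.

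It remains to pass from these energies to eigenstates. For $x\in\mathcal A$, let $g=\chi\phi$, with $\chi$ decreasing from one to zero inside the last block. By Eqs.~\eqref{cutoff}, \eqref{sums} and~\eqref{onEs},
\[
\|(H-x)g\|^2+\|g\|^2/N\lesssim S_M/N .
\]
Expand $g$ in eigenstates and apply the Cauchy-Schwarz inequality. For $n\le M$,
\[
\frac{\phi(n)^2}{S_M}\lesssim\sum_k\mathcal L(x-x_k)\Psi_k(n)^2,\qquad \mathcal L(z)=\frac1{1+Nz^2}.
\]
The left side is $\gtrsim m_*^{-1}R^{-\sigma}\gtrsim N^{-1}$ on $\gtrsim m_*$ sites of the first block. States outside $\cJ$ contribute only $O(N^{-2})$. Fact (b) gives $\sum_{x_k\in\cJ}\mathcal L(x-x_k)\lesssim1$. We apply Jensen's inequality and sum over these sites:
\[
\sum_{x_k\in\cJ}\mathcal L(x-x_k)\,\ipr_q(\Psi_k)\gtrsim m_*^{1-q}R^{-q\sigma}.
\]
Integrating over $x\in\mathcal A$, with $\int\mathcal L=\pi/\sqrt N$, gives
\[
\Sigma_q\gtrsim Nm_*^{1-q}R^{-s^2/\beta-q\sigma}=Nm_*^{1-q}R^{-\omega(s)-(q-s)\omega'(s)} .
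\]
Letting $\eta\to0$ and then $s\uparrow\min\{q,q_f,\sqrt{3\beta/2}\}$, and recalling $\Sigma_q\gtrsim N^{2-q}$, matches the upper bound.

\emph{Lower bound for $\beta<2$.} For $x\in\cJ'$, take instead $g=\chi\phi$ supported in the first block, with $\chi=1$ on its middle half. Equations~\eqref{block} and~\eqref{cutoff} give $\|(H-x)g\|^2\lesssim\|g\|^2/m_*$. So at least half of the spectral weight of $g$ lies within a distance $\Delta\approx N^{-1/6}$ of $x$. The turning points of these states differ from $x^2/2$ by $\lesssim m_*$.

Let $\nu_k$ be the weight of $\Psi_k$ within distance $N^{C\eta}m_*$ of its own turning point, with $C$ sufficiently large. The Cauchy-Schwarz inequality gives $\sum_{|x_k-x|\le\Delta}\nu_k\ge1/2$. Summing over $\approx N^{2/3}$ disjoint intervals with deterministic centers, we get $\sum_{x_k\in\cJ}\nu_k\gtrsim N^{2/3}$.

Next take $s=\beta/2<1$, for which $\omega(s)=\omega(1)=1/2$. On $\cG'$ we have $W_M^{1-s}\lesssim W_L^{1-s}+\sum_{L'\ge L}S_{L'}^{1-s}$. Equations~\eqref{master}, \eqref{moment} and~\eqref{Y} then give
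\[
\av{\mu_L^s}\lesssim\E\Big[Y_L\frac{S_L}{S_M}\Big]+\sum_{L'\ge L}\E\Big[Y_L^s\Big(\frac{S_L}{S_{L'}}\Big)^s\frac{S_{L'}}{S_M}\Big]\lesssim\Big(\frac{m_L}N\Big)^{1/2}.
\]
Since $\nu_k\le\mu_L$ for a grid point with $m_L\approx m_*$, it follows that $\sum_{x_k\in\cJ}\nu_k^{\beta/2}\lesssim N^{2/3}$. H\"older interpolation between the powers $\beta/2<1<q$ now gives $\sum_{x_k\in\cJ}\nu_k^q\gtrsim N^{2/3}$. Finally $\ipr_q(\Psi_k)\gtrsim m_*^{1-q}\nu_k^q$, so $\Sigma_q\gtrsim N^{1-q/3}$. Together with $\Sigma_q\gtrsim N^{2-q}$, this matches the upper bound and completes the proof of the third result.

\emph{Largest intensity.} If $\psi^2_{\max}$ is the largest intensity in the window, then $\psi_{\max}^{2q}\le\Sigma_q\le N^2\psi_{\max}^{2q}$. Taking $q$ arbitrarily large gives $\alpha_{\min}=\lim_{q\to\infty}\tau_q/q$. Since $\omega'(q_c)=\frac12+\frac1\beta-\sqrt{6/\beta}$, this is Eq.~\eqref{eq:amin}.

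\begin{thebibliography}{99}
\bibitem{Evers} F. Evers and A. D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{RP} V. E. Kravtsov, I. M. Khaymovich, E. Cuevas, and M. Amini, New J. Phys. \textbf{17}, 122002 (2015).
\bibitem{Duthie} A. Duthie, S. Roy, and D. E. Logan, arXiv:2112.09856.
\bibitem{Cugliandolo} L. F. Cugliandolo, G. Schehr, M. Tarzia, and D. Venturelli, arXiv:2404.06931.
\bibitem{Baron} J. W. Baron and T. Rogers, arXiv:2606.10915.
\bibitem{Vanoni} C. Vanoni, V. E. Kravtsov, A. V. Lunkin, and B. L. Altshuler, arXiv:2607.18179.
\bibitem{DGK} A. K. Das, A. Ghosh, and I. M. Khaymovich, \emph{Emergent multifractality in power-law decaying eigenstates}, arXiv:2501.17242.
\bibitem{DE} I. Dumitriu and A. Edelman, J. Math. Phys. \textbf{43}, 5830 (2002).
\bibitem{BFS} J. Breuer, P. J. Forrester, and U. Smilansky, J. Phys. A \textbf{40}, F161 (2007).
\bibitem{Breuer} J. Breuer, arXiv:0708.0670.
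\bibitem{LP} G. Lambert and E. Paquette, arXiv:2508.01458.
\bibitem{RV} B. Rifkind and B. Vir\'ag, arXiv:1605.00118.
\bibitem{Nakano} F. Nakano, arXiv:2203.03125.
\bibitem{Castillo} H. E. Castillo, C. Chamon, E. Fradkin, P. M. Goldbart, and C. Mudry, Phys. Rev. B \textbf{56}, 10668 (1997).
\bibitem{Fyodorov} Y. V. Fyodorov, J. Stat. Mech. P07022 (2009).
\bibitem{BEY} P. Bourgade, L. Erd\H{o}s, and H.-T. Yau, Duke Math. J. \textbf{163}, 1127 (2014).
\bibitem{KLS} A. Kiselev, Y. Last, and B. Simon, Commun. Math. Phys. \textbf{194}, 1 (1998).
\bibitem{RRV} J. A. Ram\'irez, B. Rider, and B. Vir\'ag, J. Amer. Math. Soc. \textbf{24}, 919 (2011).
\bibitem{Simon} B. Simon, in CRM Proc. Lecture Notes \textbf{8}, 109 (1995).
\bibitem{Berestycki} N. Berestycki, Electron. Commun. Probab. \textbf{22}, no. 27 (2017).
\end{thebibliography}
\end{document}
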